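\documentclass[12pt]{iopart}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Stable $\Lambda$CDM evolution without a cosmological constant from ghost-free F(R,G) gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat $\Lambda$CDM history, with dust and radiation, is reconstructed in the ghost-free class of $F(R,G)$ gravities. The general solution is given in terms of one free function. From it we obtain an explicit theory that tends to General Relativity with zero cosmological constant at the Big Bang, and has no ghost, gradient or Dolgov-Kawasaki instability for $0<a<\infty$. We prove that a bare cosmological constant $\Lambda_0$ can be stably realized if and only if $\Lambda_0\le\Lambda$, and derive an optimal lower bound on the resulting deviation from General Relativity. No nontrivial $f(R)$, $R+f(G)$ or $f_1(G)+f_2(R)$ model with an Einstein limit remains stable for all times. Every nontrivial stable reconstruction with that limit has an unbounded Planck mass, and its gravitational waves are faster than $\sqrt2$ at arbitrarily late times. The constant $\sqrt2$ is sharp.
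\end{abstract}

\maketitle

\section{Introduction}

The observed expansion of the universe is well described by the $\Lambda$CDM model. Its acceleration need not come from a constant in the action, however, since a modified law of gravity can produce the same scale factor (see Ref.~\cite{Rev} for a review). In $f(R)$ gravity this possibility has been studied in detail \cite{SHS,Dun,HW}. He and Wang \cite{HW} found that the reconstructed functions with an Einstein limit are either unstable at high curvature or reach $f_R<0$ in the future.

Functions of the Gauss-Bonnet (GB) invariant $G$ offer a second possibility \cite{NO}. Elizalde, Myrzakulov, Obukhov and S\'aez-G\'omez \cite{EMOS} proposed that such theories describe the $\Lambda$CDM epoch with no cosmological constant (see also Ref.~\cite{MST}). Their analysis covers the background only, and their $\Lambda$CDM model has no radiation. Two obstacles are known for $R+f(G)$ gravity. Li, Barrow and Mota \cite{LBM} noted that $G$ is not monotonic on the $\Lambda$CDM history, which overdetermines $f$. Moreover, the scalar mode has a gradient instability in the radiation and matter eras \cite{DMT}.

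For general $F(R,G)$, homogeneous perturbations of a $\Lambda$CDM solution were studied in Ref.~\cite{CS}. When the Hessian of $F$ is nondegenerate, the scalar mode obeys $\omega^2\propto k^4$ \cite{DS,DGS}, and a ghost appears on anisotropic backgrounds \cite{DTa}. The degenerate theories avoid both problems and form a subclass of Horndeski gravity. In the full Horndeski class, stable models can be designed by adjusting free kinetic functions \cite{KLT}, but $F(R,G)$ gravity does not have this freedom. To our knowledge it has remained open whether any $F(R,G)$ with an Einstein limit, other than General Relativity (GR), carries the whole $\Lambda$CDM history stably. We show that such theories exist, even with no bare cosmological constant, and we determine the properties they must all have.

We use the flat FRW metric, with $N=\ln a$ and a prime for $d/dN$. The history to be reproduced is
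\begin{equation}
3H^2=\Lambda+\kappa^2(\rho_m+\rho_r),\qquad \rho_m\propto a^{-3},\quad\rho_r\propto a^{-4},
\label{hist}
\end{equation}
for all real $N$. Here $\Lambda>0$, and $\rho_m,\rho_r>0$ are the densities of the minimally coupled fluids that are actually present. It is convenient to define
\begin{equation}
\epsilon=-\frac{H'}{H},\qquad\theta=\frac{4\rho_r}{3\rho_m+4\rho_r},\qquad n=3+\theta,\qquad\mu=n-2\epsilon .
\end{equation}
Then $\epsilon'=-\mu\epsilon$ and $\theta'=-\theta(1-\theta)$. The density parameters of (\ref{hist}) are
\begin{equation}
\Omega_r=\frac{\epsilon\theta}{2},\qquad\Omega_\Lambda=\frac{\mu(4-\theta)-\theta(1-\theta)}{12}<\frac\mu3 .
\label{Om}
\end{equation}
We have $0<\epsilon<2$, $0<\theta<1$ and $0<\mu<4$. At late times $\epsilon=O(a^{-3})$ and $\theta=O(a^{-1})$.

Sect.~2 gives the general solution of the reconstruction problem and the stability conditions. In Sect.~3 three families of stable models are constructed. Sect.~4 proves the restrictions that hold for every stable model, and shows that the examples are optimal. Sect.~5 discusses the scope of the results.

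\section{The $F(R,G)$ model}

The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{1}{2\kappa^2}F(R,G)+L_m\right].
\end{equation}
On the history (\ref{hist}),
\begin{equation}
R=6H^2(2-\epsilon)=4\Lambda+\kappa^2\rho_m,\qquad G=24H^4(1-\epsilon).
\end{equation}
These values trace a curve $\Gamma$, which is a graph over $R>4\Lambda$. We take $F$ to be smooth near $\Gamma$, and define along $\Gamma$
\begin{equation}
\fl\phi=F_R,\quad\xi=F_G,\quad V=R\phi+G\xi-F,\quad v=4H^2\xi',\quad b=\phi'+v .
\end{equation}
The first FRW equation \cite{EMOS,DGS} becomes
\begin{equation}
3H^2(\phi+b)-\frac V2=\kappa^2(\rho_m+\rho_r).
\label{FRW}
\end{equation}
The second one follows from it and from energy conservation. We call $F$ a \emph{reconstruction} if (\ref{hist}) solves (\ref{FRW}). We say that $F$ has the \emph{bare cosmological constant} $\Lambda_0$ if, along $\Gamma$,
\begin{equation}
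F_R\to1,\qquad V\to2\Lambda_0,\qquad F-R\to-2\Lambda_0\qquad(a\to0).
\label{bare}
\end{equation}

\subsection{General solution}

By (\ref{hist}), Eq.~(\ref{FRW}) is equivalent to
\begin{equation}
V=2\Lambda+6H^2(\phi-1+b).
\label{V}
\end{equation}
The definition of $V$ gives
\begin{equation}
V'=R\phi'+G\xi'=6H^2[\phi'+(1-\epsilon)b].
\label{Vp}
\end{equation}
Comparing this with the derivative of (\ref{V}), we find
\begin{equation}
b'=(1+\epsilon)b+2\epsilon(\phi-1).
\label{first}
\end{equation}
Hence $b(N)$ determines $\phi$ through (\ref{first}), then $v=b-\phi'$, and finally $V$ through (\ref{V}). The only integration is the quadrature for $\xi$, whose constant multiplies the topological term. If $b\equiv0$, then $F$ and its first derivatives agree on $\Gamma$ with $R-2\Lambda+{\rm const}\cdot G$. We call this reconstruction \emph{trivial}.

Conversely, choose any smooth $b(N)$ and define $\phi,\xi,V$ in this way, so that (\ref{Vp}) holds. Following the usual practice \cite{Rev,Cog}, we promote $N$ to an auxiliary scalar $\chi$ and set
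\begin{equation}
{\cal L}=\phi(\chi)R+\xi(\chi)G-V(\chi).
\label{L}
\end{equation}
On $\Gamma$, at $\chi=N$, Eq.~(\ref{Vp}) gives $\partial_\chi{\cal L}=0$ and $\partial_\chi^2{\cal L}=-W$, where $W=\phi'R'+\xi'G'$. Using
\begin{equation}
R'=-6\epsilon H^2(4-n),\qquad G'=-24\epsilon H^4(4-n-2\epsilon),
\label{RG}
\end{equation}
we obtain, wherever $b\ne0$,
\begin{equation}
W=6\epsilon H^2b\,(n-2-2\sigma),\qquad\sigma\equiv1-\frac{\epsilon v}{b}.
\label{W}
\end{equation}
If $W$ never vanishes, the implicit function theorem determines $\chi(R,G)$ on a neighbourhood of $\Gamma$. Substituting it in (\ref{L}) gives a single-valued reconstruction $F(R,G)$, with $F_R=\phi(\chi)$ and $F_G=\xi(\chi)$. Its Hessian determinant vanishes identically, and on $\Gamma$
\begin{equation}
F_{RR}=\frac{\phi'^2}{W},\qquad F_{RG}=\frac{\phi'\xi'}{W},\qquad F_{GG}=\frac{\xi'^2}{W}.
\label{Hess}
\end{equation}
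The turning point of $G$ causes no difficulty.

\subsection{Stability conditions}

Let $F$ be any reconstruction whose Hessian is degenerate on $\Gamma$. The Hessian maps $(R',G')$ to $(\phi',\xi')$. Where $b\neq0$ it therefore has rank one, $W\ne0$, and (\ref{Hess}) holds. The linear perturbations are then those of the Horndeski theory (\ref{L}) \cite{KYY}, which are known in the presence of fluids \cite{DGS,DT}.

In units of $\kappa^{-2}$, the squared Planck mass $Q$ and the tensor speed $c_T$ are given by
\begin{equation}
Q=\phi+4H\dot\xi=\phi+v,\qquad Qc_T^2=\phi+4\ddot\xi .
\end{equation}
Equivalently,
\begin{equation}
v'=(1-\epsilon)v+(c_T^2-1)Q,\qquad Q'=\sigma b+(c_T^2-1)Q .
\label{vQ}
\end{equation}
The scalar mode has kinetic coefficient $3Qb^2/(2Q+b)^2$, so $Q>0$ excludes both tensor and scalar ghosts. Its speed $c_s$ is given by Eq.~(30) of Ref.~\cite{DGS}, which can be rearranged as
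\begin{equation}
3c_s^2+c_T^2=4\,\frac{\dot\phi+4(H^2+\dot H)\dot\xi}{\dot\phi+4H^2\dot\xi}=4\sigma .
\label{sum}
\end{equation}
The two-fluid formula, Eq.~(25) of Ref.~\cite{DT}, gives the same result. The fluids keep their own sound speeds. The ratio $-b/Q$ is the braiding $\alpha_B$ of Ref.~\cite{BS}.

We call a reconstruction \emph{stable} if the following conditions hold for every $N$:
\begin{enumerate}
\item the Hessian of $F$ is degenerate and positive semidefinite;
\item $Q>0$ and $c_T^2>0$;
\item $c_s^2>0$ wherever $b\neq0$.
\end{enumerate}
The sign in (i) is the Dolgov-Kawasaki condition. It reduces to $f_{RR}\ge0$ in $f(R)$ gravity \cite{DK} and to $f_{GG}\geq0$ in $f(G)$ gravity \cite{DT09}. Where $b\neq0$, it amounts to $W>0$.

\section{Reconstruction of stable $\Lambda$CDM models}

Throughout this section $b=-B$ with $B>0$. If $v\ge0$, then $\sigma\ge1$, and (\ref{W}) gives $W>0$. The theory $F$ then exists and satisfies (i), so only (ii) and (iii) need checking.

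For $B\propto a^k$, put $u=2\epsilon/B$. Eqs.~(\ref{first}) and (\ref{vQ}) give
\begin{equation}
\fl\phi=1-\frac{k-1-\epsilon}{u},\qquad v=\frac su,\qquad Q=1+\frac qu,\qquad(c_T^2-1)Q=\frac ru ,
\label{power}
\end{equation}
where
\begin{eqnarray}
s=(k-1)(k+n)-3k\epsilon,\qquad q=s-k+1+\epsilon,\nonumber\\
r=(k-1+\mu+\epsilon)s-(k-1)\theta(1-\theta)+3k\epsilon\mu .
\end{eqnarray}
Since $\sigma=1+s/2$, Eq.~(\ref{sum}) shows that the model is stable provided
\begin{equation}
s>0,\qquad r>0,\qquad u+q>\epsilon,\qquad(3+2s)(u+q)>r .
\label{cond}
\end{equation}
The third inequality gives $2Q+b>0$. Thus $Q>0$, and the scalar kinetic coefficient is also finite.

\subsection{Example 1}

Let $0\le\Lambda_0<\Lambda$ and take
\begin{equation}
B=\frac45\,\frac{\Lambda-\Lambda_0}{\kappa^2\rho_r}\propto a^4 .
\label{B4}
\end{equation}
The theory is (\ref{L}) with
\begin{equation}
\fl\phi=1-\frac{(3-\epsilon)B}{2\epsilon},\qquad\xi=\int_{-\infty}^\chi\frac{3B(4+n-4\epsilon)}{8\epsilon H^2}\,dN,\qquad V=2\Lambda-\frac{3H^2B(3+\epsilon)}{\epsilon}.
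\label{model}
\end{equation}
Here $\phi$, $d\xi/d\chi$ and $V$ are rational functions of $e^\chi$, so $F$ is real analytic.

Substituting $\epsilon=(3+\theta-\mu)/2$, we find
\begin{eqnarray}
s=3(1-\theta)+6\mu,\qquad q=\frac{3-5\theta+11\mu}{2},\nonumber\\
r=\frac32(1-\theta)(9-\theta)+\frac\mu2(93+15\theta-6\mu),\nonumber\\
\Delta\equiv(3+2s)q-r=-\frac{33}{2}\theta+\frac{27}{2}\theta^2+21\mu-\frac{141}{2}\theta\mu+69\mu^2 .
\end{eqnarray}
Both $s$ and $r$ are positive. As $q-\epsilon=6\mu-3\theta$, the remaining conditions in (\ref{cond}) are
\begin{equation}
u+6\mu>3\theta,\qquad\Delta+(3+2s)u>0 .
\label{two}
\end{equation}
If $\mu\ge1$, the first is immediate, and
\[
\Delta\ge-\frac{33}{2}+\mu\left(21-\frac{141}{2}+69\mu\right)\ge3 .
\]
If $\mu\le1$, then $\epsilon\ge1$. Since $B\le4\Omega_\Lambda/(5\Omega_r)$, Eq.~(\ref{Om}) gives
\[
u\ge\frac{5\epsilon^2\theta}{4\Omega_\Lambda}\ge\frac{15\theta}{4\mu}.
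\]
This proves the first condition in (\ref{two}). It also gives $(3+2s)u\ge(3+12\mu)u\ge56\theta$. Now use $\theta\ge\theta\mu$, $\mu\ge\theta\mu$ and $\frac{27}{2}\theta^2+69\mu^2\ge60\theta\mu$ to obtain
\[
\Delta+56\theta\ge\left(\frac{79}{2}+21+60-\frac{141}{2}\right)\theta\mu>0 .
\]
The model is therefore stable at all times, whatever the values of the densities.

As $a\to0$ we have $\epsilon\to2$, $3H^2B\to\frac45(\Lambda-\Lambda_0)$ and $s=O(a)$. Hence $V\to2\Lambda_0$, $\phi-1=O(a^4)$ and $\xi=O(a^9)$. Since $R=O(a^{-3})$ and $G=O(a^{-8})$,
\begin{equation}
F-R=(\phi-1)R+\xi G-V\to-2\Lambda_0 .
\end{equation}
For $\Lambda_0=0$, the Lagrangian tends to the pure Einstein-Hilbert term.

In the future $\phi$ becomes negative, while the GB coupling keeps $Q$ positive. With $h^2=\Lambda/3$, the leading part of (\ref{L}) becomes $\xi\,(G-4h^2R+24h^4)$. This is a coupling of the kind known to self-tune to de Sitter space \cite{MNL}.

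Homogeneous perturbations of the expansion rate also die out. Use $\chi$ as time. Let the perturbed solution have squared Hubble rate $H^2(\chi)(1+\epsilon x)$ and $\ln a=\chi+\nu$, with $\rho_ma^3$ and $\rho_ra^4$ unchanged. Linearizing (\ref{FRW}) and $\partial_\chi{\cal L}=0$ gives
\begin{equation}
\nu'=\left(\epsilon-\frac{u+q}{2}\right)x-u\nu,\qquad x'=(n-4-s)x-2\nu' .
\end{equation}
At late times $s\to21$ and $q\to18$, and the system becomes $x'=-4x$, $\nu'=-9x$, up to coefficients of order $e^{-\chi}$. These are integrable, so Gronwall's inequality bounds all solutions. It follows that $x=O(e^{-\chi})$ and that $\nu$ tends to a constant.

\subsection{Example 2}

Now let $\Lambda_0\le\Lambda$ be arbitrary, and take $B=B_4+\lambda a^5$, where $B_4\ge0$ is given by (\ref{B4}) and $\lambda>0$. By linearity, $v$, $Q$ and $c_T$ are still given by (\ref{power}). The quantities $s,q,r$ are now averages of their $k=4$ and $k=5$ values, with weights $w=B_4/B$ and $1-w$.

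For $k=5$,
\[
\fl s=\frac{19-7\theta+15\mu}{2}\ge6,\qquad q=7-3\theta+7\mu\geq4+7\mu,\qquad32\le r\le\left(6+\frac\mu2\right)s+30\mu .
\]
Therefore $q-\epsilon=s-4\ge2$ and
\[
(3+2s)q-r\ge12+\left(2+\frac{27}{2}\mu\right)s-30\mu\ge24 .
\]
The averages $s$ and $r$ are positive for every $w$. All the $k=4$ and $k=5$ quantities are bounded functions of $N$. So there is a $w_*>0$, independent of $\lambda$, such that (\ref{cond}) holds whenever $w\le w_*$, even with $u$ replaced by zero.

Where $w>w_*$, we have $B<B_4/w_*$, and hence $a<{\rm const}/\lambda$. In this region $u=2\epsilon/B$ tends to infinity uniformly as $\lambda\to\infty$. Thus (\ref{cond}) holds everywhere for large $\lambda$. The $a^5$ term does not change the limits (\ref{bare}). Together with Example 1, this proves the following.

\begin{theorem}
For every history (\ref{hist}) and every $\Lambda_0\le\Lambda$, there is a nontrivial, real analytic, stable reconstruction with bare cosmological constant $\Lambda_0$. For $0\le\Lambda_0<\Lambda$, it can be taken to be (\ref{L}) with (\ref{B4}) and (\ref{model}).
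\end{theorem}

\subsection{Example 3}

The preceding models have $c_T\neq1$ today, in conflict with GW170817 \cite{GW}. We now construct models in which the GB coupling acts only in the future.

Fix $2<\gamma<4$. Prescribe $c_T^2=1+\alpha(N-N_1)$, where the smooth function $\alpha$ rises monotonically from $0$ to $\gamma-1$ on $[0,1]$ and is constant on either side. With $D=1-\phi$ and $Q=1-D+v$, the reconstruction equations form the linear system
\begin{equation}
D'=B+v,\qquad B'=(1+\epsilon)B+2\epsilon D,\qquad v'=(1-\epsilon)v+\alpha Q .
\label{sys}
\end{equation}

For $N\le N_1$ take $v=0$. The remaining system has a regular singular point at $a=0$, with exponents $4$ and $-1$. We choose the solution $(D,B)\propto a^4(1,4)+O(a^5)$ with small positive amplitude. This is the usual designer $f(R)$ model \cite{SHS}.

As long as $Q>0$, Eq.~(\ref{sys}) preserves $D>0$, $B>0$ and $v\ge0$. Then $W>0$ and $1\le c_T^2<4\le4\sigma$. It therefore suffices to prove that $Q$ stays positive.

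Take $N_1$ large and the values of $B$ and $D$ at $N_1$ small. On $[N_1,N_1+1]$ the solution then approaches that of (\ref{sys}) with $\epsilon=B=0$, for which $Q=\exp\int\alpha\,dN\geq1$. Put $\eta=(\gamma-2)/2$, $x=v/Q$ and $y=B/Q$. We can therefore fix $K>(\gamma-1)/\eta$, independent of $N_1$, such that $Q>1/2$ up to $N_1+1$ and the solution at that time lies in the region
\begin{equation}
Q\ge\frac12,\qquad0\le x\le K,\qquad0\le y\le\frac\eta2 .
\end{equation}
For $N\geq N_1+1$, inside this region, $D/Q\le K+1$. Provided $\epsilon K\le\eta/2$, we have
\begin{eqnarray*}
Q'/Q=\gamma-1-y-\epsilon x\ge1+\eta,\\
x'\le\gamma-1-\eta x,\qquad y'\le(\epsilon-\eta)y+2\epsilon(K+1).
\end{eqnarray*}
Thus $Q$ increases, and $x'<0$ at $x=K$. For $N_1$ large enough, also $y'<0$ at $y=\eta/2$. The solution never leaves the region, which proves the next result.

\begin{theorem}
Let $2<\gamma<4$ and let $N_1$ be any time. There is a nontrivial stable reconstruction with $F_R\to1$ as $a\to0$ and $1\le c_T^2\le\gamma$ at all times. For $N\le N_1$ it is an $f(R)$ model with $c_T=1$, and $|f_R-1|$ can be made arbitrarily small there.
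\end{theorem}

\section{General properties of stable reconstructions}

In this section $F$ is any nontrivial stable reconstruction for which $F_R$ stays bounded as $a\to0$. Nothing is assumed about its behaviour in the future.

\subsection{Growth of the braiding}

Differentiate (\ref{first}), and eliminate $\phi$ and $\phi'=b-v$. Wherever $b\ne0$, this gives
\begin{equation}
b''+c\,b'=(n-2+2\sigma)\,b,\qquad c=n-1-3\epsilon,\quad|c|<3 .
\label{master}
\end{equation}
By (\ref{sum}), stability implies $\sigma>0$. The coefficient on the right thus exceeds $1$, and a maximum principle applies.

First, $b$ is bounded in the past. Indeed, Eq.~(\ref{first}) has a bounded source, and its homogeneous solution decays at least as fast as $a$ when $N\to-\infty$.

Let $Z=|b|$, and suppose that $Z(N_0)>0$ and $Z'(N_0)\le0$. By (\ref{master}), $Z'\exp\int c\,dN$ is strictly increasing while $Z>0$. Hence $Z'<0$ and $Z>Z(N_0)$ for all $N<N_0$. On that half-line $Z''\ge Z(N_0)+3Z'$, so
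\[
Z'(N_0)-Z'(N)\ge Z(N_0)(N_0-N)+3[Z(N_0)-Z(N)] .
\]
As $Z$ is bounded, this forces $Z'\to-\infty$ in the past, which is impossible for a bounded function.

We conclude that $Z'>0$ wherever $Z>0$. Once $b$ is nonzero it keeps its sign, and $Z''+3Z'\ge Z(N_0)>0$ from then on. Integrating as before shows that $|b|\to\infty$ in the future.

This argument used only the degeneracy of the Hessian and $\sigma\geq0$. If $F$ is $C^2$ at the de Sitter endpoint of $\Gamma$, then $b\to0$, because $R',G'\to0$. So any nontrivial degenerate reconstruction that is regular there, with $F_R$ bounded in the past, has $c_s^2<0$ or $c_T^2<0$ at some time.

\subsection{The de Sitter epoch}

Suppose that $b>0$. Then $W>0$ requires $\sigma<(1+\theta)/2$, so $\sigma<3/4$ at late times. It follows that $c_T^2<3$ and $0<b<4\epsilon v$. Eq.~(\ref{vQ}) gives $Q'\le3\epsilon v+2Q$ and $v'\le v+2Q$. Once $\epsilon\le1/8$,
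\[
\left(Q+\frac v4\right)'\le\frac52\left(Q+\frac v4\right).
\]
Therefore $v=O(a^{5/2})$ and $b=O(a^{-1/2})$, contradicting $|b|\to\infty$. Hence $b=-B\le0$. Where $B>0$, the condition $W>0$ now reads
\begin{equation}
2\sigma>n-2>1 .
\label{sig}
\end{equation}

Next, $\phi'=\phi-B-Q<\phi$, so $\phi\le Ca$ at late times for some $C>0$. By (\ref{first}), the function $Y=HB/a$ satisfies
\[
Y'=-\frac{2\epsilon H(\phi-1)}{a}\ge-C_1a^{-3}.
\]
The total decrease of $Y$ after a time with scale factor $a_1$ is thus at most $C_1/(3a_1^3)$. On the other hand, $Y\ge{\rm const}/a_1$ at that time, because $B$ is increasing. Taking $a_1$ large, we see that $Y$ is bounded away from zero. Thus $B\ge C_2a$ at late times, with $C_2>0$.

Eq.~(\ref{vQ}) can be written as
\begin{equation}
\left(\frac Qa\right)'=-\frac{\sigma B}{a}+(c_T^2-2)\frac Qa .
\end{equation}
If $c_T^2\le2$ at all late times, the right-hand side is below $-C_2/2$, and $Q$ becomes negative. Hence $c_T^2>2$ at arbitrarily late times.

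Similarly, $c_T^2<4\sigma$ gives $Q'<-\sigma(B-4Q)$. If $Q\le B/5$ at all late times, then $Q'<-B/10$, and again $Q$ becomes negative. Hence $Q>C_2a/5$ at arbitrarily late times.

\subsection{The bare cosmological constant}

Assume now that $V\to2\Lambda_0$ as $a\to0$. If $B$ vanishes at some time, it vanishes at all earlier times, and (\ref{first}) and (\ref{V}) give $\Lambda_0=\Lambda$.

Otherwise put $X=H^2B>0$. Eqs.~(\ref{master}) and (\ref{sig}) give
\begin{equation}
\fl X''+(n-1+\epsilon)X'=(n-2+2\sigma+2\epsilon-2\epsilon^2)X>2(n-2+\epsilon-\epsilon^2)X .
\label{X}
\end{equation}
The last bracket is positive for $\epsilon\le1$. For $1<\epsilon<2$ it exceeds $(\epsilon-1)(2-\epsilon)>0$, because $n>2\epsilon$. Therefore $X'/(a\epsilon H^3)$ is increasing.

In the radiation era $1/(a\epsilon H^3)$ behaves as $a^5$. If $X'$ were ever negative, $X$ would grow at least as $a^{-5}$ towards the past, and $B$ at least as $a^{-1}$. This is excluded, since $B$ is bounded there. Thus $X$ is nondecreasing and has a limit $X_0\ge0$ as $N\to-\infty$. Moreover, $X'\to0$ along some sequence $N\to-\infty$.

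From (\ref{V}) and (\ref{first}),
\begin{equation}
V=2\Lambda-\frac3\epsilon\left[X'+(3\epsilon-1)X\right].
\label{VX}
\end{equation}
Taking the limit along that sequence yields $\Lambda-\Lambda_0=15X_0/4$. Since $X\geq X_0\geq0$, we have proved the following.

\begin{theorem}
Let $F$ be a nontrivial stable reconstruction of (\ref{hist}) with $F_R$ bounded as $a\to0$. Then $Q$ is unbounded in the future, and $c_T>\sqrt2$ at arbitrarily late times. If $F$ has a bare cosmological constant $\Lambda_0$, then $\Lambda_0\le\Lambda$ and, at every time,
\begin{equation}
-b\ge\frac45\,\Omega_\Lambda\left(1-\frac{\Lambda_0}{\Lambda}\right).
\label{bound}
\end{equation}
\end{theorem}

The range $\Lambda_0\le\Lambda$ is optimal by Theorem 1, and the constant $\sqrt2$ is optimal by Theorem 2. The constant $4/5$ is also optimal: in Example 1 the two sides of (\ref{bound}) have ratio $1/\Omega_r$, which tends to $1$ as $a\to0$.

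Radiation is essential for removing the cosmological constant. Without it, $n=3$ and $\epsilon<3/2$, and the monotonicity of $X$ follows as above, with $a^{7/2}$ in place of $a^5$. Eq.~(\ref{X}) then gives $X''+\frac72X'\ge X_0/2$. Integrating over $(N,0)$, we get $X'(0)+\frac72X(0)\ge X_0|N|/2$ for all $N<0$. Hence $X_0=0$, and (\ref{VX}) gives $\Lambda_0=\Lambda$.

\subsection{The $[R+f(G)]$-model and separable models}

For $F=R+f(G)$, Eq.~(\ref{first}) gives $b=Ca/H$. But $b=4H^2f_{GG}G'$, and by (\ref{RG}) $G'$ changes sign. Hence $C=0$, and only the trivial reconstruction exists, even before stability is imposed. This confirms the observation of Ref.~\cite{LBM}. It is consistent with the fact that the function proposed in Ref.~\cite{EMOS} has a branch point at the maximum of $G$.

Consider next $F=f_1(G)+f_2(R)$, under the assumptions of Theorem 3. Degeneracy implies $\phi'v=0$ at each time. On the half-line where $b=\phi'+v\ne0$, the closed sets $\{v=0\}$ and $\{\phi'=0\}$ are disjoint, so one of them is the whole half-line. If $v=0$, then $c_T=1$, contrary to Theorem 3. If $\phi'=0$, then $Q={\rm const}-B\to-\infty$. Thus no separable model is both nontrivial and stable. In particular, we recover the future breakdown of the $f(R)$ models found in Ref.~\cite{HW}.

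\section{Conclusions}

Ghost-free $F(R,G)$ gravity can reproduce the complete $\Lambda$CDM history with no bare cosmological constant. The explicit theory (\ref{model}) does so for all values of the densities, and it satisfies the ghost, gradient and Dolgov-Kawasaki conditions at every time. Radiation and a non-separable dependence on $R$ and $G$ are both necessary for this.

The price of such a reconstruction has also been determined. Among stable theories with an Einstein limit, only the trivial one has a bounded Planck mass, and only the trivial one has $c_T\le\sqrt2$ throughout the far future. By (\ref{bound}), setting $\Lambda_0=0$ forces $|b|\ge4\Omega_\Lambda/5$, which is a modification of order one today.

These results concern the background and the linear stability conditions stated in Sect.~2. Example 1 is far from GR at the present time and is not proposed as a fit to the data. The models of Example 3 are as close to GR as desired up to any given time, but their $\Lambda_0$ is correspondingly close to $\Lambda$. In all cases the scale $\Lambda$ enters $F$ as a parameter, so its smallness is not explained. Local gravity tests, which probe curvatures away from $\Gamma$, and nonlinear stability have not been examined.

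\end{document}
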